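\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]%
{\par\addvspace{6pt}\noindent{\bf #1.}\hskip\labelsep\ignorespaces}%
{{\hfill $\square$}\par\addvspace{6pt}}

\newcommand{\Irr}{{\rm Irr}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Classes that contain every normal generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an element $g$ of a finite group is conjugate to every element
with the same normal closure if and only if irreducible characters with equal
kernels take values at $g$ that lie on a common ray. We also determine from the
character values at $g$ when its normal closure has only one chief quotient.
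These results answer a question of Lewis, Morotti, Pacifici, Sanus, and
Tong-Viet.

MSC primary: 20C15, MSC secondary: 20E45
\end{abstract}

\section{Introduction}

All groups in this paper are finite. If $N$ is normal in $G$, then
$\Irr(G \mid N)$ denotes the set of irreducible characters of $G$ whose kernels
do not contain $N$. An inequality such as $z \ge 0$ includes the assertion that
$z$ is real.

Fix a nonidentity element $g \in G$, and let $M = \langle g^G \rangle$ be its
normal closure. Let $N_1, \dots, N_k$ be the normal subgroups of $G$ contained
in $M$ for which $M/N_i$ is a chief factor of $G$. We set
$$
R = N_1 \cap \dots \cap N_k \qquad {\rm and} \qquad
S = M \setminus (N_1 \cup \dots \cup N_k).
$$
Thus $S$ consists of the {\it normal generators} of $M$, that is, the elements
whose normal closure is $M$. We always have $g^G \subseteq S$, so the class of
$g$ is as large as the normal subgroups of $G$ permit exactly when $g^G = S$.

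The case where $k = 1$ and $g^G = S$ both hold is the subject of the recent
paper \cite{LMPST} of Lewis, Morotti, Pacifici, Sanus, and Tong-Viet, which
extends work of Gagola \cite{Gagola}. They prove that $g^G = M \setminus N$ if
and only if the characters in $\Irr(G \mid N)$ vanish at $g$ and those in
$\Irr(G/N)$ are constant on the nonidentity elements of $M/N$. In Section 2 of
that paper, they ask for conditions on the class or on the irreducible
characters that yield either of the two properties separately: that $k = 1$, or
that the class is the whole complement of $N_1 \cup \dots \cup N_k$.

We answer both parts of this question with necessary and sufficient conditions.
Apart from the kernels of the characters, these conditions use only the column
of $g$ in the character table. For $\chi \in \Irr(G)$, let $\ell(\chi)$ be the
number of factors between $M \cap \ker\chi$ and $M$ in a chief series of $G$
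through these subgroups.

\begin{thm}\label{A}
With the notation above, the following are equivalent:
\begin{enumerate}
\item $g^G = S$.
\item $\chi(g)\overline{\psi(g)} \ge 0$ whenever $\chi, \psi \in \Irr(G)$ have
the same kernel.
\item $(-1)^{\ell(\chi)}\chi(g) \ge 0$ for all $\chi \in \Irr(G)$.
\item Every character in $\Irr(G \mid R)$ vanishes at $g$, and every
$\chi \in \Irr(G/R)$ satisfies $\chi(g) = (-1)^{\ell(\chi)}\chi(1)/d(\chi)$,
where $d(\chi)$ is the positive integer defined in Section \ref{averages}.
\end{enumerate}
\end{thm}

The main point is that (2) and (3), which say nothing about the sizes of the
values, are sufficient. A similar condition settles the other part of the
question.

\begin{thm}\label{B}
We have $k = 1$ if and only if
$$
\sum_{\chi \in \Irr(G),\ \ker\chi = K} \chi(1)\chi(g) \le 0
$$
for every normal subgroup $K$ of $G$ that does not contain $g$.
\end{thm}

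Together, these theorems show that $g^G$ is a difference of two normal
subgroups exactly when $\chi(g) \le 0$ for all $\chi \in \Irr(G)$ with
$g \notin \ker\chi$. This special case is the form taken for Cayley graphs by
Smith's theorem \cite{Smith} that a connected graph with only one positive
eigenvalue is complete multipartite.

The other closely related result is due to Zhmud \cite{Zhmud}; see also
Section 4 of \cite{BL}. He showed that distinct irreducible characters of $G$
have distinct kernels if and only if any two elements with the same normal
closure are conjugate. Theorem \ref{A} is a version of this for one class at a
time. There is also a version for one character at a time.

\begin{thm}\label{C}
A character $\chi \in \Irr(G)$ is the only irreducible character of $G$ with
kernel $\ker\chi$ if and only if $\chi(x)\overline{\chi(y)} \ge 0$ whenever
$x, y \in G$ have the same normal closure.
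\end{thm}

Finally, we consider the structure of $M$. When $k = 1$ and $g^G = S$, it is
shown in \cite{LMPST} that $g$ is a $p$-element for some prime $p$ and that $M$
is solvable with a normal $p$-complement. For arbitrary $k$, solvability
survives, and it is the only restriction on the subgroups of $M$.

\begin{thm}\label{D}
Suppose that $g^G = S$. Then $M/R$ is abelian, every prime divisor of the order
of $g$ divides $|M:R|$, and $M$ is solvable. Conversely, every solvable group
is isomorphic to a subgroup of $R$ for some $G$ and $g$ with $g^G = S$.
\end{thm}

The solvability of $M$ rests on a theorem of Guralnick and Navarro, and hence
on the classification of finite simple groups. Nothing else in this paper uses
the classification.

\section{Orbits of generators in a module}\label{modules}

In this section, we prove the result on modules that underlies Theorems \ref{A}
and \ref{C}. We start with a character sum. It is one of the eigenvalues
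computed by Delsarte in \cite{Delsarte}, and we include a short proof.

\begin{lemma}\label{sum}
Let $E$ be a field of order $q$, let $\tau$ be a nonprincipal character of its
additive group, and let $V$ be an $E$-space of dimension $n \ge m$. Suppose that
$f_1, \dots, f_m \in {\rm Hom}_E(V,E)$ span a space of dimension $j$. Then the
average of $\tau(f_1(v_1) + \dots + f_m(v_m))$ over the linearly independent
$m$-tuples $(v_1, \dots, v_m)$ in $V$ is
$$
(-1)^j \prod_{s=0}^{j-1} (q^{n-s} - 1)^{-1}.
$$
\end{lemma}

\begin{proof}
The group $\GL_m(E)$ permutes the independent $m$-tuples, so we may assume that
$f_1, \dots, f_j$ are independent and that the other $f_s$ are zero. All
independent $j$-tuples have the same number of extensions to independent
$m$-tuples. Hence, we may assume that $j = m$.

For a subspace $Y$ of $E^m$, let $V(Y)$ be the group of tuples that satisfy
$\sum y_s v_s = 0$ for all $y \in Y$. If $Y < E^m$, choose $u \ne 0$ orthogonal
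to $Y$. Then $V(Y)$ contains all the tuples $(u_1v, \dots, u_mv)$, and since
$\sum u_s f_s \ne 0$, our character is nonprincipal on $V(Y)$. Thus its sum over
$V(Y)$ is $0$ unless $Y = E^m$, in which case the sum is $1$. By M\"obius
inversion in the lattice of subspaces of $E^m$, the sum over the independent
tuples is $(-1)^m q^{m(m-1)/2}$. The number of these tuples is
$q^{m(m-1)/2}\prod_{s=0}^{m-1}(q^{n-s}-1)$, and the result follows.
\end{proof}

For the rest of this section, a group $X$ acts on a finite abelian group $A$,
written additively, and $A$ is a direct sum of irreducible $X$-modules, possibly
of different characteristics. Write
$$
A = \bigoplus_i V_i^{m_i},
$$
where the $V_i$ are irreducible and pairwise nonisomorphic. Let $E_i$ be the
field ${\rm End}_X(V_i)$, and put $q_i = |E_i|$ and $n_i = \dim_{E_i} V_i$.

We recall the submodules of $A$. Each is the sum of its intersections with the
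$V_i^{m_i}$, and the submodules of $V_i^{m_i} = V_i \otimes_{E_i} E_i^{m_i}$ are
the $V_i \otimes Y$ for subspaces $Y$ of $E_i^{m_i}$. Therefore, an element
$(v_{is})$ generates $A$ as a module if and only if
$v_{i1}, \dots, v_{im_i}$ are independent over $E_i$ for each $i$. We write
$S(A)$ for the set of these generators. We assume that it is not empty, so that
$m_i \le n_i$.

Fix a nonprincipal character $\tau_i$ of each $E_i$. Every $\lambda \in \Irr(A)$
has a unique expression
$$
\lambda\big((v_{is})\big) = \prod_i \tau_i\Big(\sum_s f_{is}(v_{is})\Big),
\qquad f_{is} \in {\rm Hom}_{E_i}(V_i,E_i).
$$
Let $A_\lambda$ be the largest submodule contained in $\ker\lambda$. Then
$A/A_\lambda \cong \bigoplus V_i^{j_i}$, where $j_i$ is the dimension of the
span of $f_{i1}, \dots, f_{im_i}$. We set
$$
\ell(\lambda) = \sum_i j_i \qquad {\rm and} \qquad
d(\lambda) = \prod_i \prod_{s=0}^{j_i-1}(q_i^{n_i-s}-1).
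$$
Thus $\ell(\lambda)$ is the composition length of $A/A_\lambda$. If $C$ is a
nonempty subset of $A$, we write $\lambda[C]$ for the average of $\lambda$ over
$C$. Lemma \ref{sum} gives
\begin{equation}\label{avg}
\lambda[S(A)] = (-1)^{\ell(\lambda)}/d(\lambda).
\end{equation}
We now show that no smaller orbit has the same pattern of signs.

\begin{theorem}\label{key}
Let $C$ be an $X$-orbit contained in $S(A)$. If
$(-1)^{\ell(\lambda)}\lambda[C] \ge 0$ for all $\lambda \in \Irr(A)$, then
$C = S(A)$.
\end{theorem}

\begin{proof}
We use induction on the length $\ell = \sum m_i$ of $A$, the case $\ell = 0$
being trivial. In this proof, we abbreviate $S(A)$ to $S$. Put
$$
\varepsilon = (-1)^\ell, \qquad \mu = \prod_i q_i^{m_i(m_i-1)/2}, \qquad
\Gamma = \{\lambda \in \Irr(A) \mid A_\lambda = 0\}.
$$
A character lies in $\Gamma$ exactly when $f_{i1}, \dots, f_{im_i}$ are
independent for each $i$, so $|\Gamma| = |S|$. For $\lambda \in \Gamma$,
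equation (\ref{avg}) reads $\lambda[S] = \varepsilon\mu/|S|$, and by hypothesis
the number $w(\lambda) = \varepsilon\lambda[C]$ is nonnegative.

If $\lambda \notin \Gamma$, then $C$ maps with fibers of equal size onto an
orbit of generators of $A/A_\lambda$, and this orbit satisfies the hypothesis.
By induction it is $S(A/A_\lambda)$, and so (\ref{avg}) shows that
$\lambda[C] = \lambda[S]$. Let $1_C$ and $1_S$ be the characteristic functions
of $C$ and $S$. When we subtract their normalized Fourier expansions, only the
terms from $\Gamma$ remain. This gives, for all $h \in A$,
\begin{equation}\label{fourier}
\sum_{\lambda \in \Gamma}\Big(w(\lambda) - \frac{\mu}{|S|}\Big)
\overline{\lambda(h)}
= \varepsilon|A|\Big(\frac{1_C(h)}{|C|} - \frac{1_S(h)}{|S|}\Big).
\end{equation}
Taking $h = 0$, we obtain
\begin{equation}\label{mass}
\sum_{\lambda \in \Gamma} w(\lambda) = \mu .
\end{equation}

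Suppose first that $\ell = 1$. Then $\mu = 1$, the set $S$ consists of the
nonzero elements, and $\Gamma$ consists of the nonprincipal characters. If
$h \in S \setminus C$, then (\ref{fourier}) yields
$\sum w(\lambda)\overline{\lambda(h)} = (|A|-1)/|S| = 1$. In view of
(\ref{mass}), this forces $\lambda(h) = 1$ whenever $w(\lambda) > 0$. These
characters form a nonempty $X$-invariant subset of $\Gamma$, so their kernels
intersect in $0$. This is a contradiction, and hence $C = S$.

Now assume that $\ell \ge 2$. The group $\Lambda = \prod \GL_{m_i}(E_i)$ acts on
$A$ by module automorphisms. We claim that every $\Lambda$-orbit on $S$ meets
$C$. Suppose that the orbit of $h = (v_{is}) \in S$ does not. Let $W_i$ be the
$E_i$-span of $v_{i1}, \dots, v_{im_i}$, and let $U$ be the subgroup
$\bigoplus W_i^{m_i}$ of $A$. Then $U \cap S$ is the $\Lambda$-orbit of $h$, and
so $U \cap C$ is empty.

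Choose integers $0 \le j_i \le m_i$ with $\sum j_i = \ell - 2$. Define
$\lambda_0 \in \Irr(A)$ by taking $f_{i1}, \dots, f_{ij_i}$ to have independent
restrictions to $W_i$, and taking $f_{is} = 0$ for $s > j_i$. Let $\nu$ be the
restriction of $\lambda_0$ to $U$. Applying Lemma \ref{sum} to the spaces $W_i$,
we find that
$$
\varepsilon\sum_{u \in U \cap S}\nu(u)
= \mu\prod_i\prod_{s=1}^{m_i-j_i}(q_i^s-1) \ge \mu .
$$
Evaluate (\ref{fourier}) at $u \in U$, multiply by $\nu(u)$, and sum over $U$.
The result is
$$
|U|\sum_{\lambda \in \Gamma,\ \lambda_U = \nu}
\Big(w(\lambda) - \frac{\mu}{|S|}\Big)
= -\frac{\varepsilon|A|}{|S|}\sum_{u \in U \cap S}\nu(u)
\le -\frac{|A|\mu}{|S|}.
$$
However, $\nu$ has exactly $|A:U|$ extensions to $A$, and the extension
$\lambda_0$ is not in $\Gamma$. Hence, the sum on the left has fewer than
$|A:U|$ terms. Since $w(\lambda) \ge 0$, the left side is greater than
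$-|A|\mu/|S|$. This contradiction proves the claim.

By the claim, each $X$-orbit on $S$ has the form $\alpha(C)$ with
$\alpha \in \Lambda$. If $\lambda \in \Gamma$, then
$\lambda \circ \alpha \in \Gamma$, and so the sum of $\varepsilon\lambda$ over
$\alpha(C)$ is $|C|\,w(\lambda\circ\alpha) \ge 0$. The sum of
$\varepsilon\lambda$ over all of $S$ is $\mu$. It follows that
$|C|\,w(\lambda) \le \mu$, and with (\ref{mass}) this gives
$\sum w(\lambda)^2 \le \mu^2/|C|$. Finally, we average (\ref{fourier}) over
$h \in C$ to get
$$
|A|\Big(\frac1{|C|} - \frac1{|S|}\Big)
= \sum_{\lambda \in \Gamma} w(\lambda)^2 - \frac{\mu^2}{|S|}
\le \mu^2\Big(\frac1{|C|} - \frac1{|S|}\Big).
$$
Since $\mu^2 = \prod q_i^{m_i(m_i-1)} < \prod q_i^{m_in_i} = |A|$, we conclude
that $|C| = |S|$.
\end{proof}

\section{Averages over the normal generators}\label{averages}

We return to the notation of the Introduction. As before, $\chi[C]$ denotes the
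average of a character $\chi$ over a nonempty set $C$.

Choose an irredundant subfamily of the $N_i$ with intersection $R$. Omitting one
member at a time from this intersection gives minimal normal subgroups of $G/R$
whose direct product is $M/R$. Hence, we may write
$$
M/R = T_1 \times \dots \times T_t \times A,
$$
where the $T_i$ are nonabelian minimal normal subgroups of $G/R$ and $A$ is a
direct sum of irreducible $G$-modules. If a normal subgroup $L$ of $G/R$ inside
$M/R$ projects nontrivially to $T_i$, then $T_i = [L,T_i] \le L$. So $L$ is the
product of some of the $T_i$ with a submodule of $A$. The set $S$ is a union of
cosets of $R$, and its image in $M/R$ is therefore
$$
(T_1 \setminus 1) \times \dots \times (T_t \setminus 1) \times S(A).
$$

Let $\chi \in \Irr(G/R)$, and let
$\theta = \theta_1 \times \dots \times \theta_t \times \lambda$ be an
irreducible constituent of its restriction to $M/R$. Then $(M \cap \ker\chi)/R$
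is the product of $A_\lambda$ with those $T_i$ for which $\theta_i$ is
principal. We define
$$
d(\chi) = d(\lambda)\prod_{\theta_i \ne 1}(|T_i|-1),
$$
and we note that this depends only on $M \cap \ker\chi$. Put
$a(\chi) = (-1)^{\ell(\chi)}/d(\chi)$ for $\chi \in \Irr(G/R)$, and put
$a(\chi) = 0$ for $\chi \in \Irr(G \mid R)$.

\begin{lemma}\label{mean}
If $\chi \in \Irr(G)$, then $\chi[S] = a(\chi)\chi(1)$.
\end{lemma}

\begin{proof}
A character in $\Irr(G \mid R)$ sums to $0$ over each coset of $R$, so we may
assume that $R \le \ker\chi$. As $S$ is $G$-invariant, Clifford's theorem gives
$\chi[S]/\chi(1) = \theta[S]/\theta(1)$. If $\theta_i$ is nonprincipal, then the
average of $\theta_i/\theta_i(1)$ over $T_i \setminus 1$ is $-1/(|T_i|-1)$. Now
apply (\ref{avg}) to $\lambda$.
\end{proof}

For a normal subgroup $K$ of $G$, let $\Phi_K = \sum \chi(1)\chi$, where the sum
is over the characters $\chi \in \Irr(G)$ with kernel exactly $K$. Sums of this
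kind go back to the work of Gasch\"utz \cite{Gaschutz} on faithful characters.

\begin{lemma}\label{phi}
The value $\Phi_K(x)$ depends only on the normal closure of $x$. If
$K = \ker\chi$ with $\chi \in \Irr(G)$, then $\Phi_K(x) = a(\chi)\Phi_K(1)$ for
all $x \in S$.
\end{lemma}

\begin{proof}
The sum of the $\Phi_L$ over the normal subgroups $L \ge K$ is the regular
character of $G/K$. Its value at $x$ depends only on whether
$\langle x^G \rangle \le K$, so the first statement follows by induction on
$|G:K|$. In particular, $\Phi_K$ is constant on $S$. Since $a(\chi)$ depends
only on $\ker\chi$, the second statement follows from Lemma \ref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $K$ is not the kernel of an irreducible character, then $\Phi_K = 0$. By
Lemma \ref{phi}, the condition in the theorem therefore says that
$a(\chi) \le 0$ whenever $g \notin \ker\chi$.

If $k = 1$ and $g \notin \ker\chi$, then either $a(\chi) = 0$ or
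$M \cap \ker\chi = R$. In the latter case, $\ell(\chi) = 1$ and $a(\chi) < 0$.
If $k > 1$, then $t + \sum m_i \ge 2$. Since $m_i \le n_i$, every choice of
$0 \le j_i \le m_i$ occurs for some $\lambda \in \Irr(A)$. So we can choose
$\theta$ such that any $\chi \in \Irr(G/R)$ lying over it has $\ell(\chi) = 2$.
Then $g \notin \ker\chi$ and $a(\chi) > 0$.
\end{proof}

\section{The sign criteria}

It takes no extra work to prove Theorem \ref{A} for a class together with some
of its powers. Let $H$ be a subgroup of the group of units modulo $|G|$. The
group $G \times H$ acts on the set $G$ by conjugation and by power maps. Let $C$
be the orbit of $g$, and observe that $C \subseteq S$. The characteristic
function of $C$ is
\begin{equation}\label{char}
1_C = \frac{|C|}{|G|}\sum_{\chi \in \Irr(G)}\overline{\chi[C]}\,\chi .
\end{equation}
In particular, if $N$ is normal in $G$ and $\chi[C] = 0$ for all
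$\chi \in \Irr(G \mid N)$, then $C$ is a union of cosets of $N$. For a single
class, this is the familiar link between vanishing and cosets that originates
with Camina \cite{Camina}; see Lemma 2.3 of \cite{BL}.

We first dispose of nonabelian chief factors.

\begin{lemma}\label{minimal}
Suppose that $M$ is minimal normal in $G$ and that $\chi[C] \le 0$ for all
$\chi \in \Irr(G \mid M)$. Then $M$ is abelian.
\end{lemma}

\begin{proof}
Suppose that $h \in M \setminus C$ is not the identity. We evaluate (\ref{char})
at $1$ and at $h$ and subtract, obtaining
$$
\sum_{\chi \in \Irr(G \mid M)}\chi[C]\,\big(\chi(1)-\chi(h)\big) = 0 .
$$
Each of these characters has $M \cap \ker\chi = 1$, so $\chi(1)-\chi(h)$ has
positive real part. Hence, $\chi[C] = 0$ for all $\chi \in \Irr(G \mid M)$. This
makes $C$ a union of cosets of $M$, which is absurd. Thus $C = M \setminus 1$,
and all nonidentity elements of $M$ have the same order. It follows that $M$ is
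a $p$-group, and so it is abelian.
\end{proof}

Theorem \ref{A} is the case $H = 1$ of the next result.

\begin{theorem}\label{general}
The following are equivalent:
\begin{enumerate}
\item $C = S$.
\item $\chi[C]\,\overline{\psi[C]} \ge 0$ whenever $\chi, \psi \in \Irr(G)$ have
the same kernel.
\item $(-1)^{\ell(\chi)}\chi[C] \ge 0$ for all $\chi \in \Irr(G)$.
\item $\chi[C] = a(\chi)\chi(1)$ for all $\chi \in \Irr(G)$.
\end{enumerate}
When these conditions hold, $M/R$ is abelian.
\end{theorem}

\begin{proof}
Lemma \ref{mean} shows that (1) implies (4). It is clear that (4) implies (3)
and that (3) implies (2).

Assume (2). Let $\chi \in \Irr(G)$, and put $K = \ker\chi$. The numbers
$\psi[C]$ with $\ker\psi = K$ all lie on one closed ray from the origin. By
Lemma \ref{phi},
$$
\sum_{\ker\psi = K}\psi(1)\psi[C] = a(\chi)\Phi_K(1).
$$
If $R \not\le K$, then this sum is $0$, and so $\chi[C] = 0$. If $R \le K$, then
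the sum is a nonzero real number of sign $(-1)^{\ell(\chi)}$, and this
determines the ray. We deduce that (3) holds and that $C$ is a union of cosets
of $R$.

The set $C$ maps onto its image in any quotient of $G$ with fibers of equal
size. Hence, Lemma \ref{minimal} applies to each $G/N_i$, and it shows that
every $M/N_i$ is abelian. Thus $M/R = A$.

The image $\overline C$ of $C$ in $A$ is an orbit of $X = G \times H$ on $S(A)$.
Since $H$ acts by power maps, $X$ and $G$ have the same submodules in $A$. Given
$\lambda \in \Irr(A)$, choose $\chi \in \Irr(G/R)$ lying over it. Then
$\ell(\lambda) = \ell(\chi)$, and $\lambda[\overline C] = \chi[C]/\chi(1)$ by
Clifford's theorem. Theorem \ref{key} now gives $\overline C = S(A)$. As $C$ is
a union of cosets of $R$, we conclude that $C = S$.
\end{proof}

For example, take $H = \{1,-1\}$. We see that every normal generator of $M$ is
conjugate to $g$ or to $g^{-1}$ if and only if
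${\rm Re}\,\chi(g) \cdot {\rm Re}\,\psi(g) \ge 0$ whenever $\chi$ and $\psi$ are
irreducible characters with the same kernel. We also obtain the special case
mentioned in the Introduction.

\begin{corollary}
We have $g^G = M \setminus N$ for some normal subgroup $N < M$ of $G$ if and
only if $\chi(g) \le 0$ for all $\chi \in \Irr(G)$ with $g \notin \ker\chi$.
\end{corollary}

\begin{proof}
If $g^G = M \setminus N$, then $N$ contains every $N_i$. So $k = 1$ and
$g^G = S$, and Theorem \ref{A} (4) gives the inequalities. Conversely, the
inequalities imply that $k = 1$ by Theorem \ref{B}, and they imply condition (2)
of Theorem \ref{A}.
\end{proof}

To prove the dual statement, we apply Theorem \ref{key} to a dual module.

\begin{proof}[Proof of Theorem \ref{C}]
Let $K = \ker\chi$. If $\chi$ is the only irreducible character with kernel $K$,
then $\chi(1)\chi = \Phi_K$. By Lemma \ref{phi}, $\chi(x) = \chi(y)$ whenever
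$x$ and $y$ have the same normal closure, and so
$\chi(x)\overline{\chi(y)} \ge 0$.

Conversely, assume the inequalities, and let $g \ne 1$ be any element of $G$.
The values of $\chi$ on the corresponding set $S$ lie on one ray, and their
average is $a(\chi)\chi(1)$. It follows that
$(-1)^{\ell(\chi)}\chi(g) \ge 0$, and that $\chi(g) = 0$ unless $R \le K$. Here
$\ell(\chi)$ is the number of chief factors in $MK/K$, and if $R \le K$, then
$MK/K$ lies in the socle of $G/K$. We now replace $G$ by $G/K$, which we may
assume to be nontrivial. Then $\chi$ is faithful, it vanishes off the socle $B$
of $G$, and
\begin{equation}\label{dual}
(-1)^{e(x)}\chi(x) \ge 0 \quad {\rm for~all~} x \in G,
\end{equation}
where $e(x)$ is the number of chief factors of $G$ in $\langle x^G \rangle$.

We show that $B$ is abelian. Let $T$ be a minimal normal subgroup of $G$. Then
$\chi$ sums to $0$ over $T$, and it is nonpositive on $T \setminus 1$ by
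(\ref{dual}). The elements $x \in T \setminus 1$ with $\chi(x) < 0$ form a
nonempty $G$-invariant set, so they generate $T$. For each nonprincipal
$\theta \in \Irr(T)$, we therefore have
$$
|T|\,[\chi_T,\theta]
= \sum_{x \in T}\chi(x)\big({\rm Re}\,\theta(x) - \theta(1)\big) > 0 .
$$
By Clifford's theorem, $G$ has just two orbits on $\Irr(T)$. It then has just
two orbits on the classes of $T$, by Corollary 6.33 of \cite{Isaacs}. Hence, the
nonidentity elements of $T$ all have the same order, and $T$ is abelian.

Now $\Irr(B)$ is a direct sum of irreducible $G$-modules. The constituents of
$\chi_B$ form an orbit $O$, and they generate $\Irr(B)$ because $\chi$ is
faithful. The characters of $\Irr(B)$ are the evaluation maps at the elements
$x \in B$. The largest submodule in the kernel of evaluation at $x$ is the
annihilator of $\langle x^G \rangle$, and its quotient has length $e(x)$. The
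average of this evaluation map over $O$ is $\chi(x)/\chi(1)$. By (\ref{dual})
and Theorem \ref{key}, the orbit $O$ contains every generator of the module
$\Irr(B)$.

If $\psi \in \Irr(G)$ is faithful, then the constituents of $\psi_B$ are such
generators, and so they lie in $O$. Since $\chi$ vanishes off $B$, we have
$[\chi,\psi] = [\chi_B,\psi_B]/|G:B| > 0$. Thus $\psi = \chi$.
\end{proof}

\section{Structure and examples}

We will use the following part of Theorem B of Guralnick and Navarro \cite{GN}:
if $N$ is a normal subgroup of $G$ and all the elements of some coset $xN$ are
conjugate in $G$, then $N$ is solvable.

\begin{proof}[Proof of Theorem \ref{D}]
Suppose that $g^G = S$. Theorem \ref{general} shows that $M/R$ is abelian. Since
$gR \subseteq S = g^G$, the subgroup $R$ is solvable by the theorem just quoted,
and so $M$ is solvable. Let $\pi$ be the set of prime divisors of $|M:R|$. The
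$\pi$-part of $g$ lies in $gR$, so it is conjugate to $g$. Hence, $g$ is a
$\pi$-element.

For the converse, let $p_1, \dots, p_r$ be a nonempty list of primes, not
necessarily distinct. Put $n = p_1 \cdots p_r$ and
$\Omega = \F_{p_1} \times \dots \times \F_{p_r}$. Let $W$ be the group of all
permutations $w$ of $\Omega$ of the form
$$
x_i \mapsto x_i + f_i(x_1, \dots, x_{i-1}) \qquad (1 \le i \le r).
$$
This is the iterated wreath product of cyclic groups of orders $p_i$. Let
$\sigma_i(w) \in \F_{p_i}$ be the sum of all the values of $f_i$. The $\sigma_i$
together define a homomorphism from $W$ onto $\prod \F_{p_i}$, whose kernel $K$
has index $n$.

Define $g \in W$ by letting $f_i$ take the value $1$ at $(-1, \dots, -1)$ and
the value $0$ elsewhere, with $f_1 = 1$. Then $g$ is addition of $1$ with
carries, so it is an $n$-cycle, and $\sigma_i(g) = 1$ for all $i$. The
centralizer of $g$ in $W$ is $\langle g \rangle$. Thus $g^W$ has $|K|$ elements,
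and hence $g^W = gK$.

The group $D = \prod \F_{p_i}^\times$ acts on $\Omega$ by multiplying the
coordinates. It normalizes $W$, and conjugation by $D$ multiplies the $\sigma_i$
by arbitrary nonzero scalars. In $G = WD$, the class $g^G$ therefore consists of
all $w \in W$ with $\sigma_i(w) \ne 0$ for every $i$. Each $\ker\sigma_i$ is
normal in $G$ and does not contain $g$, so it contains no element of $S$. This
proves that $g^G = S$. Also, $K \le M$ because $gK \subseteq g^G$. If
$K \not\le N_i$ for some $i$, then $M = KN_i$ and $N_i$ meets $gK$, which is
impossible. Hence, $K \le R$.

Let $L$ be a nontrivial solvable group. By the Kaloujnine--Krasner theorem
\cite{KK}, $L$ embeds in the iterated wreath product $W_0$ formed from the
orders of the factors in a composition series of $L$. Take as the list of primes
the prime divisors $p_1, \dots, p_s$ of $|L|$, followed by these orders. Let
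$W_0$ act on the last coordinates of $\Omega$, fixing the first $s$. For
$w \in W_0$, we have $\sigma_i(w) = 0$ when $i \le s$. When $i > s$, the sum
$\sigma_i(w)$ is a multiple of $p_1 \cdots p_s$, so it too is $0$. Thus $L$
embeds in $K \le R$.
\end{proof}

We close with three examples. The first shows how repeated chief factors arise.
Let $V = \F_q^n$, let $1 \le m \le n$, and let $G = V^m \rtimes \GL_n(q)$. If
$g \in V^m$ is an independent $m$-tuple, then $M = V^m$ and $g^G = S$. Here
$R = 1$ and $k = (q^m-1)/(q-1)$.

Next, let $g$ have order $7$ in the Frobenius group of order $21$. Then $k = 1$,
but $g^G$ is only half of $S$. The two nonlinear characters take the values
$(-1 \pm \sqrt{-7})/2$ at $g$. No irreducible character vanishes at $g$, just as
Theorem \ref{A} (4) would predict, and the real parts have the signs prescribed
in (3). So neither the zeros nor the signs of the real parts suffice to detect
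the equality $g^G = S$.

Finally, let $A$ be the additive group of $2 \times 2$ matrices over $\F_3$, and
let $G = A \rtimes \SL_2(3)$, with $\SL_2(3)$ acting by left multiplication. Let
$g \in A$ be the identity matrix. Then $M = A$, and $g^G$ consists of the
matrices of determinant $1$, while $S$ consists of all invertible matrices. The
class of $g$ maps onto the set of normal generators of each proper quotient of
$M$, so conditions (2) and (3) can fail only at characters with
$M \cap \ker\chi = 1$. There are two of these, both faithful of degree $24$. Let
$\omega$ be a primitive cube root of unity. The numbers of elements of
$\SL_2(3)$ with traces $0$, $1$, and $-1$ are $6$, $9$, and $9$, so one of the
two characters has the value $6 + 9\omega + 9\omega^2 = -3$ at $g$. By Lemma
\ref{sum}, the two values have sum $3$, and so the other value is $6$. These
values have opposite signs, as Theorem \ref{A} requires.

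\end{document}
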